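\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\def\paradot#1{\vspace{1.3ex}\noindent{\bf\boldmath #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{The Optimal Cost of Computing a Marginal Likelihood\\ from an Estimated Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of computing a marginal likelihood when the log likelihood can only be estimated.
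The posterior is $d$-dimensional, smooth, well conditioned, and strongly log-concave up to a bounded factor.
The log likelihood estimates are independent and have light-tailed errors of size $\sigma$.
Up to logarithmic factors, relative error $\eps$ can be achieved with $d(d+\sigma^2)/\eps^2$ estimates, and no algorithm can use fewer.
Methods that first reduce the noise to order one need $d^2(1+\sigma^2)/\eps^2$.
Thus a noise variance as large as $d$ costs essentially nothing, and the usual rule of tuning the variance to about one can waste a factor of $d$.
The rate is attained by annealed importance sampling on about $\sqrt d$ coupled replicas of the parameter, each of which sees only a small power of the likelihood.
The analysis makes no assumption of perfect mixing, and gives the optimal number of particles.

\paradot{Keywords}
Annealed importance sampling; Intractable likelihood; Minimax complexity; Normalizing constant; Pseudo-marginal method
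\end{abstract}

%======================================================================%
\section{Introduction}\label{sec:intro}
%======================================================================%
In random effects models, state space models and many simulation models, the likelihood is an integral over latent variables and has to be estimated by Monte Carlo.
Pseudo-marginal and particle MCMC methods \citep{Beaumont03,AR09,ADH10} and SMC$^2$ \citep{CJP13} use such estimates in place of the likelihood.
Their efficiency is governed by the variance $\sigma^2$ of the log of the estimate.
For the Metropolis--Hastings algorithms, the accepted advice is to use enough particles to bring $\sigma$ to about one \citep{Pitt12,DPDK15,STRR15}.
With $n$ observations this typically takes order $n$ particles and order $n^2$ operations, at every iteration.

\citet{TSPK14} proposed using the estimated likelihood within the annealed importance sampling (AIS) method of \citet{Neal01}, which also delivers the marginal likelihood.
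They showed that with $T$ equally spaced temperatures the noise multiplies the effective sample size by only $\exp(-\sigma^2/T)$.
This suggests that annealing can work with far noisier estimates than MCMC can.
However, the calculation assumes that every Markov move reaches equilibrium at once, and large noise is exactly what prevents the actual moves from doing so.
So it does not tell us whether any implementable algorithm can tolerate large noise, how much noise can be tolerated, or what the least possible cost is.

We answer these questions for the marginal likelihood, over a standard class of posteriors in $d$ dimensions.
The first contribution is an AIS algorithm that reaches relative error $\eps$ with
\begin{equation}\label{eq:rate}
\frac{d\,(d+\sigma^2)}{\eps^2}
\end{equation}
likelihood estimates, up to logarithmic factors (Theorem~\ref{thm:upper}).
It replaces the parameter by $K\approx\sqrt d$ replicas tied to a common centre.
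Each replica sees the likelihood raised to the power $1/K$, and hence noise of size $\sigma/K$.
The likelihood is switched on by tempering, and the ties are then tightened until the replicas coincide.

The second contribution is a matching lower bound (Theorem~\ref{thm:lower}).
It holds for every algorithm that accesses the model through independent estimates of the log likelihood, even if the algorithm chooses the precision of each estimate adaptively.

The third contribution is the solution of the tuning problem (Corollary~\ref{cor:tuning}).
Up to logarithmic factors, the total computing time is minimized by a log likelihood variance of order $d$.
When the particles dominate the computing time, every method that keeps the variance of order one is slower by a factor of $d$.

For exactly known log-concave densities, the complexity of estimating a normalizing constant has been studied by \citet{BDM18}, \citet{GLL20}, \citet{GTC25} and \citet{LCV26}, among others.
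\citet{PCB26} show that AIS with random walk Metropolis moves, which uses only function values, has asymptotic variance of order at most $d^2$ per annealing step.
Reducing the noise to order one before using such a method leads to the cost $d^2(1+\sigma^2)/\eps^2$, and we know of no better earlier bound.
\citet{CCDR26} obtain high-accuracy sampling from stochastic gradients or values; their routine for values also averages the noise down to order one.
The closest lower bound is $d^{1-o(1)}/\eps^{2-o(1)}$, proved by \citet{GLL20} for noiseless queries.
\citet{CS24} study normalizing constants with noisy queries in fixed dimension.

Several of our ingredients are known.
Copies of a parameter tied by Gaussian kernels appear in the split Gibbs sampler \citep{VDC19,VPD22} and in global consensus Monte Carlo \citep{RJLW21}, where the kernel width is also annealed.
The case of one copy is the proximal sampler \citep{LST21,CCSW22}.
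In path integral simulations, \citet{CDP02} and \citet{PC05} observed that each time slice is at a raised temperature and tolerates a noisier energy, so that quantum nuclei cost no more than classical ones.
Our accept--reject step is a Poisson construction \citep{BPRF06}, in the clipped form of \citet{CCDR26}.
The division of the coordinates into blocks and cells in our lower bound follows \citet{GLL20}.
What is new is that replicas can lower the total cost by a factor of $d$, and that this gain is the largest possible.

Section~\ref{sec:setting} states the assumptions and recalls AIS with an estimated likelihood.
Section~\ref{sec:main} gives the algorithm and the theorems.
Section~\ref{sec:examples} shows how common estimators fit the assumptions, and Section~\ref{sec:conclusion} discusses the limits of the results.
Longer proofs are collected in the Appendix.

%======================================================================%
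\section{Annealing with an estimated likelihood}\label{sec:setting}
%======================================================================%
Write $p(\theta)$ for the prior density of $\theta\in\R^d$ and $p(y|\theta)$ for the likelihood, and put
\[
V(\theta)=-\log\{p(\theta)p(y|\theta)\},\qquad Z=p(y)=\int e^{-V(\theta)}\,d\theta .
\]
We call an estimator $\wh Z$ \emph{$\eps$-accurate} if $\Prob(|\log\wh Z-\log Z|\le\eps)\ge 3/4$.
The probability can be raised in the usual way by taking the median of independent runs.

\paradot{Assumption 1}
For known $\kappa\ge1$ and $B\ge0$, we have $V=F+G$ with $F$ and $G$ twice continuously differentiable, and
\[
I\preceq\nabla^2F\preceq\kappa I,\qquad |\nabla F(0)|\le\kappa\sqrt d,\qquad
\|\nabla^2G\|\le\kappa,\qquad 0\le G\le B .
\]

\noindent
We denote this class by $\mathcal V(\kappa,B)$.
The case $B=0$ is the usual class of strongly log-concave posteriors, in coordinates that roughly centre and scale the posterior.
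When $B>0$ the posterior may be multimodal.
The decomposition $F+G$ need not be known.

A centred random variable $\xi$ is said to have \emph{level} $\sigma$ if $\E\exp(|\xi|/\sigma)\le3$; level $0$ means $\xi=0$.
A $\N(0,\sigma^2)$ variable has level $\sigma$.

\paradot{Assumption 2}
For any $\theta$ we can draw an estimate $\wh V(\theta)=V(\theta)+\xi$, where $\xi$ is centred and has known level $\sigma$.
The law of $\xi$ may depend on $\theta$, and every call uses fresh randomness.

\vspace{1.3ex}
This includes the model used by \citet{Pitt12} and \citet{TSPK14} to study efficiency.
There the unbiased likelihood estimate is $\wh p(y|\theta)=p(y|\theta)e^z$ with $z\sim\N(-\sigma^2/2,\sigma^2)$, and we take
$\wh V(\theta)=-\log\{p(\theta)\wh p(y|\theta)\}-\sigma^2/2$.

If $\xi$ has level $\sigma$, expanding the exponential gives $\Var(\xi)\le4\sigma^2$ and $\E e^{u\xi/\sigma}\le1+2u^2$ for $|u|\le1$.
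Taking $u=\pm1/(3\sqrt n)$ shows that
\begin{equation}\label{eq:sum}
\text{a sum of $n$ independent variables of level $\sigma$ has level $3\sigma\sqrt n$.}
\end{equation}

AIS with a Gaussian initial density passes through the densities proportional to $e^{-V_a}$, where
\[
V_a(\theta)=(1-a)|\theta|^2/2+aV(\theta),\qquad 0\le a\le1 .
\]
It alternates between increasing $a$, which updates an importance weight, and making a Markov move.
The algorithm of \citet{TSPK14} substitutes $\wh p$ for the likelihood in both steps.
The noise in a weight update is multiplied by the small increment of $a$, but the noise in a move is multiplied by $a$ itself.
At $a=1$, the inequality $\min(u,v)\le\sqrt{uv}$ shows that the stationary acceptance rate is at most $(\E e^{z/2})^2=e^{-\sigma^2/4}$, whatever the proposal.
We therefore look for a path on which no move ever involves more than a small power of the likelihood.

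%======================================================================%
\section{Annealed importance sampling with replicas}\label{sec:main}
%======================================================================%
Fix an integer $K\ge1$ and let $\phi_h$ be the $\N(0,hI)$ density.
For $0\le a\le1$ and $0<h\le1$, define an unnormalized density for a centre $x$ and replicas $\theta_1,\dots,\theta_K$ in $\R^d$ by
\begin{equation}\label{eq:eta}
\eta_{a,h}(x,\theta_{1:K})=\prod_{k=1}^K\phi_h(\theta_k-x)\,e^{-V_a(\theta_k)/K}.
\end{equation}
Let $Z_{a,h}$ be its integral.
Under this density the centre has marginal $\pi_{a,h}=e^{-U_{a,h}}/Z_{a,h}$, where
\[
U_{a,h}(x)=-K\log\int\phi_h(\theta-x)\,e^{-V_a(\theta)/K}\,d\theta .
\]
Given $x$, the replicas are independent with density
\[
r_{a,h}(\theta|x)\propto\phi_h(\theta-x)\,e^{-V_a(\theta)/K}.
\]
Given the replicas, $x\sim\N(\bar\theta,(h/K)I)$, where $\bar\theta$ is their average.
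At $a=0$ and $h=1$ everything is Gaussian:
\[
\pi_{0,1}=\N\big(0,(1+1/K)I\big),\qquad Z_{0,1}=(2\pi)^{d/2}(1+1/K)^{-(K-1)d/2}.
\]

The schedule has two stages.
Choose an integer $T_1$, let $\delta=1/T_1$, and set
\[
(a_t,h_t)=\begin{cases}(t\delta,\ 1),&0\le t\le T_1,\\ \big(1,\ (1+\delta)^{-(t-T_1)}\big),&T_1<t\le T,\end{cases}
\]
where $T$ is the first index with $h_T\le\eps/(4\kappa d)$.
We abbreviate the subscript $(a_t,h_t)$ to $t$ in $\eta$, $Z$, $\pi$, $U$ and $r$.

\paradot{Algorithm 1 (AIS with replicas)}
\begin{enumerate}
\item Draw $x_0\sim\pi_{0,1}$.
\item For $t=1,\dots,T$:
\begin{itemize}
\item[(i)] Weighting. Draw $\theta_1,\dots,\theta_K$ independently from $r_{t-1}(\cdot|x_{t-1})$, and let $\ell_t=\log(\eta_t/\eta_{t-1})(x_{t-1},\theta_{1:K})$, that is,
\[
\ell_t=\begin{cases}
-\dfrac{\delta}{K}\displaystyle\sum_k\big\{V(\theta_k)-|\theta_k|^2/2\big\},&t\le T_1,\\[2ex]
\dfrac{Kd}{2}\log(1+\delta)-\dfrac{\delta}{2h_{t-1}}\displaystyle\sum_k|\theta_k-x_{t-1}|^2,&t>T_1.
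\end{cases}
\]
\item[(ii)] Markov move. Draw new replicas independently from $r_t(\cdot|x_{t-1})$, and then draw $x_t\sim\N(\bar\theta,(h_t/K)I)$.
\end{itemize}
\item Return $\wh Z=Z_{0,1}\exp(\ell_1+\dots+\ell_T)$.
\end{enumerate}
As written, the algorithm uses exact values of $V$ and exact draws from $r_t$.
We call this the \emph{ideal} version, and Section~\ref{sec:implement} removes both requirements.
There is a single run, with one Gibbs sweep per step and no resampling.

%======================================================================%
\subsection{Validity of the estimator}
%======================================================================%
From now on $C,C_0,C_1,\dots$ denote positive numbers that depend only on $\kappa$ and $B$, and are at most a universal power of $2\kappa e^B$.
The value of $C$ may change from one occurrence to the next.
The letters $c,c_0,c_1$ denote universal positive constants.

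\begin{proposition}\label{prop:valid}
Under Assumption 1, the ideal algorithm satisfies $\E\wh Z=Z_T$, and
\[
e^{-\eps/4}Z\le Z_T\le Z .
\]
\end{proposition}

The next result controls the variability of the weight.
It includes the effect of the chain being out of equilibrium.

\begin{proposition}\label{prop:work}
Under Assumption 1, if $K\ge C_0$ then the ideal algorithm satisfies
\[
\E\log(Z_T/\wh Z)\le C\,T\delta^2Kd .
\]
\end{proposition}

The important point is that the bound per step does not depend on $h$.
Informally, the centre moves like a Langevin chain with step size $h/K$, so it needs about $K/h$ sweeps to relax, and this grows as the ties tighten.
But one step of the schedule changes $\nabla U$ by only about $\delta\sqrt{hd}$.
The cost of lagging behind is the relaxation time multiplied by the square of this change, and $h$ cancels.

%======================================================================%
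\subsection{Estimating the marginal likelihood from noisy values}\label{sec:implement}
%======================================================================%
Let $\wh V_a(\theta)=(1-a)|\theta|^2/2+a\wh V(\theta)$.
The following routine draws approximately from $r_{a,h}(\cdot|x)$.

\paradot{Algorithm 2 (drawing one replica)}
\begin{enumerate}
\item Draw $\theta_0\sim\N(x,hI)$ and obtain a reference value $\wh V_{\rm ref}=\wh V_a(\theta_0)$.
\item Draw $\theta\sim\N(x,hI)$ and $J\sim\text{Poisson}(2)$.
Obtain $J$ estimates $\wh V_a^{(j)}(\theta)$, and let $\Delta_j=\{\wh V_a^{(j)}(\theta)-\wh V_{\rm ref}\}/K$.
\item With probability $\prod_{j=1}^J(1-[\Delta_j])/2$, where $[\cdot]$ clips to $[-1,1]$, return $\theta$.
Otherwise go back to step 2.
\end{enumerate}

Write $w(x)=(d+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:routine}
Suppose that Assumptions 1 and 2 hold.
Algorithm 2 uses at most $16$ estimates on average, for every $x$.
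If $\Lambda\ge1$ and $K\ge2\Lambda\{Cw(x)+2\sigma\}$, then its output is within total variation distance $37e^{-\Lambda}$ of $r_{a,h}(\cdot|x)$.
\end{lemma}

The \emph{implemented} version of Algorithm 1 is as follows.
If $\sigma>\sqrt d$, each estimate is first replaced by an average of $\lceil9\sigma^2/d\rceil$ estimates, which has level $\sqrt d$ by \eqref{eq:sum}.
Every replica is drawn by Algorithm 2, and each $V(\theta_k)$ in $\ell_t$ is replaced by a fresh estimate.
The parameters are
\begin{equation}\label{eq:params}
\Lambda=4\log(C_1d/\eps),\qquad K=\lceil C_2\sqrt d\,\Lambda^{3/2}\rceil,\qquad T_1=\lceil C_3Kd\Lambda/\eps^2\rceil .
\end{equation}
The run is abandoned if it asks for more than $660KT$ of the averaged estimates.

\begin{theorem}\label{thm:upper}
Suppose that Assumptions 1 and 2 hold, and let $0<\eps\le1$.
For suitable $C_1,C_2,C_3$, the implemented algorithm is $\eps$-accurate and uses at most
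\[
C\,\frac{d\,(d+\sigma^2)}{\eps^2}\,\log^5\frac{2d}{\eps}
\]
estimates $\wh V$, with $O(d)$ further operations per estimate.
\end{theorem}

\paradot{Remark 1}
The terms $d$ and $\sigma^2$ add because of the two requirements on $K$ in Lemma~\ref{lem:routine}.
Across the cloud of replicas, $V$ itself can fluctuate by about $\sqrt d$.
Dividing $V$ by $K\approx\sqrt d$ brings this fluctuation to order one, and it does the same for any noise of that size.

%======================================================================%
\subsection{The unavoidable effect of the noise}
%======================================================================%
Now consider an arbitrary randomized algorithm that makes a bounded number of calls.
At call $q$ it chooses a point $\theta_q$ and a standard deviation $\sigma_q\ge0$, using everything it has seen so far.
It then observes $V(\theta_q)+\sigma_qg_q$, where the $g_q$ are independent standard normal variables.
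No limit is placed on its other computations.

\begin{theorem}\label{thm:lower}
There are universal constants $c>0$ and $d_0$ with the following property.
Let $d\ge d_0$ and $e^{-d/4}\le\eps\le1$.
Suppose that for every $V\in\mathcal V(2,0)$ the algorithm achieves $|\log\wh Z-\log Z|\le\eps$ with probability at least $2/3$, and that on every run
\[
\sum_q\min\{1,\ d/\sigma_q^2\}\le\mathcal I .
\]
Then
\[
\mathcal I\ge\frac{c\,d^2}{\eps^2\log^{16}(2d/\eps)} .
\]
In particular, if $\sigma_q=\sigma$ for all $q$, the worst-case number of calls is at least
\[
\frac{c\,d\,(d+\sigma^2)}{2\eps^2\log^{16}(2d/\eps)} .
\]
\end{theorem}

Since $\mathcal V(2,0)\subset\mathcal V(\kappa,B)$ for $\kappa\ge2$, the two theorems show that \eqref{eq:rate} is the minimax cost over each of these classes, up to powers of $\log(2d/\eps)$.
Some restriction on $\eps$ is needed, because in fixed dimension quadrature beats the rate $\eps^{-2}$ when there is no noise.

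%======================================================================%
\subsection{Choosing the number of particles}
%======================================================================%
We use the cost model of \citet{TSPK14}, with a variance constant $\gamma^2>0$ that is known and does not depend on $\theta$.
An estimate based on $N\ge1$ particles takes time $\tau_0+\tau_1N$, where $\tau_0\ge0$ and $\tau_1>0$, and its log error is $\N(-\gamma^2/(2N),\gamma^2/N)$.
The number $N$ may be chosen afresh at each call.
Only the time spent on likelihood estimates is counted.

\begin{corollary}\label{cor:tuning}
Let $\kappa\ge2$, $B\ge0$, $d\ge d_0$ and $e^{-d/4}\le\eps\le1$.
Up to factors $C$ and powers of $\log(2d/\eps)$, the following hold.
\begin{itemize}
\item[(i)] The least worst-case time of an algorithm that is $\eps$-accurate on $\mathcal V(\kappa,B)$ is
\[
\frac{(\tau_0+\tau_1)d^2+\tau_1\gamma^2d}{\eps^2}.
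\]
It is attained by Algorithm 1 with $N=\lceil\gamma^2/d\rceil$ at every call.
\item[(ii)] An $\eps$-accurate algorithm whose estimates all have log variance at most $s^2$ needs time at least $(\tau_0+\tau_1\gamma^2/s^2)\,d^2/\eps^2$.
\end{itemize}
\end{corollary}

\begin{proof}
With $N=\lceil\gamma^2/d\rceil$ we have $\sigma^2\le d$, and each call takes time at most $\tau_0+\tau_1+\tau_1\gamma^2/d$.
Theorem~\ref{thm:upper} gives the upper bound.
Conversely, an algorithm with time budget $\mathcal T$ makes at most $\mathcal T/(\tau_0+\tau_1)$ calls, and $\sum_qd/\sigma_q^2=d\sum_qN_q/\gamma^2\le d\mathcal T/(\tau_1\gamma^2)$.
Either bound can serve as $\mathcal I$ in Theorem~\ref{thm:lower}, which proves (i).
In (ii) the number of calls is at most $\mathcal T/(\tau_0+\tau_1\gamma^2/s^2)$, and we use this as $\mathcal I$.
\end{proof}

\paradot{Remark 2}
The choice $N=\lceil\gamma^2/d\rceil$ does not depend on $\tau_0$, $\tau_1$ or $\eps$.
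If $\tau_1\gamma^2\ge d(\tau_0+\tau_1)$, as happens for large enough data sets, then tuning the variance to one loses a factor of $d$ up to logarithms.
By (ii), no choice of schedule, proposal or resampling scheme recovers this loss.

%======================================================================%
\section{Examples}\label{sec:examples}
%======================================================================%
These examples concern the estimator, that is, Assumption 2.
In the first two we suppose that the posterior satisfies Assumption 1, and we omit logarithmic factors and constants.

\subsection{Random effects and state space models}
Suppose that $p(y|\theta)=\prod_{i=1}^nb_iq_i(\theta)$, where the $b_i$ are known and we can simulate Bernoulli trials with success probability $q_i(\theta)>0$.
Let $R_i$ be the number of trials up to and including the first success.
The inverse binomial estimator \citep{DeGroot59,vOAM20} is $L_i=\sum_{j<R_i}1/j$, and
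\[
\E L_i=\sum_{j\ge1}(1-q_i)^j/j=-\log q_i .
\]
We have $|L_i-\log R_i|\le1$.
Also $\Prob(q_iR_i\le e^{-u})\le e^{-u}$ by a union bound, and $\Prob(q_iR_i>e^u)\le e^{-u}$ by Markov's inequality.
Hence $\Prob(|L_i+\log q_i|>1+u)\le2e^{-u}$, so $L_i+\log q_i$ has level $4$ whatever the value of $q_i$.
By \eqref{eq:sum}, Assumption 2 holds with $\sigma=12\sqrt n$.

Theorem~\ref{thm:upper} then calls for $d(d+n)/\eps^2$ estimates.
If the $q_i$ are bounded below, the expected total number of trials is of order
\begin{equation}\label{eq:trials}
nd(d+n)/\eps^2 .
\end{equation}
For comparison, $d^2/\eps^2$ estimates of unit variance, at the usual cost of $n^2$ each, take $n^2d^2/\eps^2$.

In a mixed model with discrete responses and $n$ independent clusters, take $b_i=1$.
A trial simulates the random effects and responses of cluster $i$, and succeeds if the responses match the data.

In a state space model, suppose that for some $\alpha>0$ and all $\theta$ the $i$th measurement density lies in $[\alpha b_i,b_i]$, and the transition density with respect to some probability measure lies in $[\alpha,1/\alpha]$.
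Take $q_i=p(y_i|y_{1:i-1},\theta)/b_i$.
A trial draws a state from the predictive distribution, and succeeds with probability equal to its measurement density divided by $b_i$.
Under these conditions the filter forgets its initial state geometrically \citep[Chapter 4]{CMR05}.
Moreover, the conditional particle filter with $L$ particles on a window of length $L$ is uniformly ergodic at a rate that does not depend on $L$ \citep{ALV18}.
So $L$ of its iterations on the last $L$ observations give a predictive draw with total variation error exponentially small in $L$, using $O(L^3)$ simulated transitions.
Taking $L$ logarithmic in \eqref{eq:trials}, all these draws can be coupled to exact ones outside an event of small probability.
Thus \eqref{eq:trials} also bounds the number of simulated transitions, and the transition density is never evaluated.

\subsection{A lognormal estimator with unknown variance}
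Suppose that $\log\wh p(y|\theta)\sim\N(\log p(y|\theta)-s^2/2,\,s^2)$, where $s=s(\theta)\le\sigma$ is unknown.
From two independent copies $Y_1$ and $Y_2$, form
\[
(Y_1+Y_2)/2+(Y_1-Y_2)^2/4 .
\]
This equals $\log p(y|\theta)+sg_1/\sqrt2+s^2(g_2^2-1)/2$ with $g_1$ and $g_2$ standard normal.
The two error terms are centred and have levels $\sigma$ and $2\sigma^2$, so by convexity their sum has level $\sigma+2\sigma^2$.
Theorem~\ref{thm:upper} gives the cost $d(d+\sigma^4)/\eps^2$.
A variance of order $\sqrt d$ is therefore free even when it is unknown and varies with $\theta$.

\subsection{An estimator whose noise cannot be absorbed}
Let $\wh p(y|\theta)$ equal $R\,p(y|\theta)$ with probability $1/R$ and zero otherwise, where $R\ge1$.
This estimator is unbiased and has relative second moment $R$.
An $\eps$-accurate algorithm that makes $Q$ calls sees at most $12Q/R$ nonzero values with probability at least $11/12$.
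It can therefore be turned into an algorithm that uses $12Q/R$ exact values and succeeds with probability $2/3$.
By Theorem~\ref{thm:lower}, $Q$ must be at least $Rd^2/\eps^2$, up to logarithmic factors.

In contrast, the lognormal estimator with known variance $d$ has relative second moment $e^d$ and needs only $d^2/\eps^2$ calls.
So Assumption 2 cannot be replaced by unbiasedness and a variance bound for the likelihood estimate itself.

%======================================================================%
\section{Conclusions}\label{sec:conclusion}
%======================================================================%
Annealing can be made robust to a noisy likelihood without perfect mixing, provided that the path keeps every move at a high temperature.
For the marginal likelihood, a log likelihood variance up to the order of the dimension is free.
Beyond that point the cost grows linearly in the variance, and no algorithm does better.

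The results are worst-case statements over $\mathcal V(\kappa,B)$.
We have not optimized the logarithmic factors or the dependence on $\kappa$, the constant grows exponentially in $B$, and we have not tested the algorithm numerically.
The lower bound concerns independent estimates of function values.
It does not cover methods that use gradients, or that correlate the estimates through common random numbers \citep{DDP18}.

%======================================================================%
\section*{Appendix}
%======================================================================%
A probability measure $\nu$ satisfies $\LSI(b)$ if $\KL(\mu\|\nu)\le\frac b2\int|\nabla\log\frac{d\mu}{d\nu}|^2d\mu$ for all $\mu$.
We use the following standard facts; see \citet{BGL14} for (F1) and (F2).
\begin{itemize}
\item[(F1)] A density whose negative logarithm has Hessian at least $I/b$ satisfies $\LSI(b)$.
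Adding a function with values in $[0,B]$ to the negative logarithm multiplies $b$ by at most $e^B$.
Taking the image under an $L$-Lipschitz map multiplies $b$ by at most $L^2$.
Convolution with $\phi_s$ adds at most $s$.
\item[(F2)] $\LSI(b)$ implies $\Var_\nu(f)\le b\,\E_\nu|\nabla f|^2$, $\E_\nu e^{\langle v,\theta-\E\theta\rangle}\le e^{b|v|^2/2}$, and $W_2^2(\mu,\nu)\le2b\,\KL(\mu\|\nu)$, where $W_2$ is the Wasserstein distance.
\item[(F3)] If $\nu$ satisfies $\LSI(b)$, then $\KL(\mu*\phi_s\|\nu*\phi_s)\le\KL(\mu\|\nu)/(1+s/b)$.
This is the forward step in the proof of Theorem 3 of \citet{CCSW22}.
\item[(F4)] If $z,z'$ are independent standard normal vectors and $f$ is continuously differentiable, then $\E e^{u\{f(z)-f(z')\}}\le\E e^{\pi^2u^2|\nabla f(z)|^2/8}$ for real $u$ \citep{Pisier86}.
\end{itemize}

We also record some consequences of Assumption 1.
Since $0\le G(x-\nabla G(x)/\kappa)\le G(x)-|\nabla G(x)|^2/(2\kappa)$, we have $|\nabla G|\le\sqrt{2\kappa B}$.
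The function $V_a-aG$ is $1$-strongly convex.
Hence, for all $a\in[0,1]$ and all $x$,
\begin{equation}\label{eq:basic}
\|\nabla^2V_a\|\le2\kappa,\qquad|\nabla V_a(x)|\le Cw(x),\qquad\langle x,\nabla V_a(x)\rangle\ge|x|^2-C\sqrt d\,|x| .
\end{equation}
Also $V_a$ is bounded below and grows at most quadratically, which justifies the differentiations under the integral sign below.

\begin{proof}[Proof of Proposition \ref{prop:valid}]
Let $P_t$ be the kernel from $x_{t-1}$ to $x_t$.
It is a Gibbs sweep for $\eta_t$, so it leaves $\pi_t$ invariant.
Given the past, $\ell_t$ and $x_t$ are independent, and $\E[e^{\ell_t}|x_{t-1}]=e^{-(U_t-U_{t-1})(x_{t-1})}$.
By induction,
\[
\E\big[Z_{0,1}\,e^{\ell_1+\dots+\ell_t}g(x_t)\big]=\int g\,e^{-U_t}
\]
for bounded measurable $g$.
Taking $g=1$ and $t=T$ gives $\E\wh Z=Z_T$.

Jensen's inequality for the $K$th power gives $e^{-U_{1,h}}\le\phi_h*e^{-V}$, so $Z_{1,h}\le Z$.
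Jensen's inequality for the exponential gives $U_{1,h}\le\phi_h*V\le V+\kappa hd$, so $Z_{1,h}\ge e^{-\kappa hd}Z$.
Finally, $\kappa h_Td\le\eps/4$.
\end{proof}

Proposition~\ref{prop:work} needs three lemmas.
In all of them Assumption 1 holds, $K\ge C_0$ with $C_0\ge4\kappa$ sufficiently large, $a\in[0,1]$ and $h\in(0,1]$.

\begin{lemma}\label{lem:cond}
Write $U=U_{a,h}$ and $w=w(x)$, and let $\theta\sim r_{a,h}(\cdot|x)$.
\begin{itemize}
\item[(i)] The law of $\theta$ satisfies $\LSI(2h)$. Also $\E\theta=x-(h/K)\nabla U(x)$ and $\E|\theta-x|^2\le Chw^2$.
\item[(ii)] $|\nabla U(x)|\le Cw$ and $\langle x,\nabla U(x)\rangle\ge|x|^2/2-Cd$.
\item[(iii)] $|\partial_a\nabla U(x)|\le Cw$ and $|\partial_h\nabla U(x)|\le Cw/\sqrt h$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hessian of $-\log r_{a,h}(\cdot|x)$ is at least $(1/h-2\kappa/K)I\succeq I/(2h)$, so (F1) gives $\LSI(2h)$.
Substituting $\theta=x+\sqrt h\,z$ in the definition of $U$ and differentiating gives
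\begin{equation}\label{eq:gradU}
\nabla U(x)=\E\,\nabla V_a(\theta).
\end{equation}
Integration by parts shows that the vector $(\theta-x)/h+\nabla V_a(\theta)/K$ has mean zero, and that its inner product with $\theta-x$ has mean $d$.
The first statement gives the formula for $\E\theta$.
With $S=\E|\theta-x|^2$, the second gives
\[
S\le hd+\frac hK\big(2\kappa S+\sqrt S\,|\nabla V_a(x)|\big)\le hd+\frac S2+\frac S4+\frac{h^2}{K^2}|\nabla V_a(x)|^2 .
\]
Thus $S\le4hd+Ch^2w^2/K^2$, which proves (i).

By \eqref{eq:gradU} and this bound on $S$, for $C_0$ large enough,
\[
|\nabla U(x)-\nabla V_a(x)|\le2\kappa\sqrt S\le C\sqrt d+|x|/4 .
\]
Together with \eqref{eq:basic}, this proves (ii).

Differentiating \eqref{eq:gradU} in the parameters gives
\begin{align*}
\partial_a\nabla U(x)&=\E[\nabla V(\theta)-\theta]-K^{-1}\Cov\big(\nabla V_a(\theta),\,V(\theta)-|\theta|^2/2\big),\\
\partial_h\nabla U(x)&=(2h^2)^{-1}\Cov\big(\nabla V_a(\theta),\,|\theta-x|^2\big).
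\end{align*}
By \eqref{eq:basic} and (i), $\E|\nabla V(\theta)-\theta|^2\le Cw^2$.
By (F2), for any unit vector $e$,
\[
\Var\langle e,\nabla V_a(\theta)\rangle\le8\kappa^2h,\quad
\Var\big(V(\theta)-|\theta|^2/2\big)\le Chw^2,\quad
\Var\big(|\theta-x|^2\big)\le8hS .
\]
The Cauchy--Schwarz inequality now gives (iii).
\end{proof}

\begin{lemma}\label{lem:moments}
The ideal chain satisfies $\E\exp(|x_t|^2/24)\le e^{Cd}$ for all $t$, and hence $\E|x_t|^2\le Cd$.
Also $\int|x|^2\pi_{a,h}(x)\,dx\le Cd$.
\end{lemma}

\begin{proof}
Fix $t$, put $s=h_t/K$, and condition on $x_{t-1}=x$.
By Lemma~\ref{lem:cond}(i), $x_t$ has mean $m=x-s\nabla U_t(x)$.
By Lemma~\ref{lem:cond}(ii) and $s\le1/C_0$,
\[
|m|^2\le(1-3s/4)|x|^2+Csd .
\]
Applying (F2) to each of the $K$ independent replicas, and including the Gaussian step, gives $\E e^{\langle v,x_t-m\rangle}\le e^{3s|v|^2/2}$.
For a standard normal vector $g$ we have $e^{|u|^2/24}=\E e^{\langle g,u\rangle/\sqrt{12}}$.
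Therefore
\begin{align*}
\E\big[e^{|x_t|^2/24}\,\big|\,x\big]&\le\E_g\exp\Big(\frac{\langle g,m\rangle}{\sqrt{12}}+\frac{s|g|^2}8\Big)
=(1-s/4)^{-d/2}\exp\frac{|m|^2}{24(1-s/4)}\\
&\le\exp\big\{(1-s/2)|x|^2/24+Csd\big\}.
\end{align*}
Let $M_t=\log\E e^{|x_t|^2/24}$.
Jensen's inequality gives $M_t\le(1-s/2)M_{t-1}+Csd$.
Since $M_0\le d$, induction gives $M_t\le\max(1,2C)\,d$.

For the last claim, integration by parts gives $\int\langle x,\nabla U_{a,h}\rangle\pi_{a,h}=d$, and we apply Lemma~\ref{lem:cond}(ii).
\end{proof}

\begin{lemma}\label{lem:contract}
The law $\pi_t$ satisfies $\LSI(2e^B)$.
With $\lambda_t=h_t/(2Ke^B)$, every law $\mu$ satisfies
\[
\KL(\mu P_t\|\pi_t)\le(1-\lambda_t)\,\KL(\mu\|\pi_t).
\]
\end{lemma}

\begin{proof}
Write $(a,h)=(a_t,h_t)$.
After $x$ is integrated out of \eqref{eq:eta}, the negative log density of the replicas is, up to a constant,
\[
\frac1{2h}\sum_k|\theta_k-\bar\theta|^2+\frac1K\sum_k(V_a-aG)(\theta_k)+\frac aK\sum_kG(\theta_k).
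\]
The first term is convex, the second is $(1/K)$-strongly convex, and the third lies in $[0,B]$.
So the replicas satisfy $\LSI(Ke^B)$.
The map $\theta_{1:K}\mapsto\bar\theta$ is $K^{-1/2}$-Lipschitz, so the law $\nu$ of $\bar\theta$ satisfies $\LSI(e^B)$.
Since $\pi_t=\nu*\phi_{h/K}$, the first claim follows from (F1).

Let $\bar\mu$ be the law of $\bar\theta$ when $x\sim\mu$ and the replicas are drawn given $x$.
The data processing inequality gives $\KL(\bar\mu\|\nu)\le\KL(\mu\|\pi_t)$, and $\mu P_t=\bar\mu*\phi_{h/K}$.
By (F3), $\KL(\mu P_t\|\pi_t)\le\KL(\mu\|\pi_t)/(1+2\lambda_t)$.
Finally, $1/(1+2\lambda_t)\le1-\lambda_t$ because $\lambda_t\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:work}]
Let $\mu_t$ be the law of $x_t$, and let $f_t=U_t-U_{t-1}$.
Since $\eta_t=e^{-U_t(x)}\prod_kr_t(\theta_k|x)$,
\[
-\E[\ell_t|x_{t-1}=x]=f_t(x)+K\,\KL\big(r_{t-1}(\cdot|x)\,\|\,r_t(\cdot|x)\big).
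\]
Hence
\begin{equation}\label{eq:split}
\E\log(Z_T/\wh Z)=\sum_{t=1}^T\rho_t+K\sum_{t=1}^T\E\,\KL\big(r_{t-1}(\cdot|x_{t-1})\,\|\,r_t(\cdot|x_{t-1})\big),
\end{equation}
where $\rho_t=\E_{\mu_{t-1}}f_t+\log(Z_t/Z_{t-1})$.

We start with the second sum.
The gradient in $\theta$ of $\log(r_{t-1}/r_t)$ is $(\delta/K)\{\nabla V(\theta)-\theta\}$ if $t\le T_1$, and $\delta(\theta-x)/h_{t-1}$ if $t>T_1$.
In both cases, the log-Sobolev inequality and moment bound of Lemma~\ref{lem:cond}(i) give
$\KL(r_{t-1}(\cdot|x)\|r_t(\cdot|x))\le C\delta^2w(x)^2$.
By Lemma~\ref{lem:moments}, the second term in \eqref{eq:split} is at most $CT\delta^2Kd$.

For the first sum, note that $h_{t-1}-h_t=\delta h_t$ in the second stage.
So Lemma~\ref{lem:cond}(iii) gives, in both stages,
\begin{equation}\label{eq:lip}
|\nabla f_t(x)|\le C\delta\sqrt{h_t}\,w(x).
\end{equation}
Let $A_t=\KL(\mu_{t-1}\|\pi_t)$ and $H_t=\KL(\mu_t\|\pi_t)$, so that $H_0=0$.
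By definition, $\rho_t=\E_{\mu_{t-1}}\log(\pi_{t-1}/\pi_t)=A_t-H_{t-1}$.
By \eqref{eq:lip} and Lemma~\ref{lem:moments} each $\rho_t$ is finite, and $H_t\le(1-\lambda_t)A_t$ by Lemma~\ref{lem:contract}.
Thus all the $A_t$ and $H_t$ are finite, and
\begin{equation}\label{eq:below}
\sum_t\rho_t=H_T+\sum_t(A_t-H_t)\ge\sum_t\lambda_tA_t .
\end{equation}

On the other hand, $\log(Z_t/Z_{t-1})=-\log\E_{\pi_t}e^{f_t}\le-\E_{\pi_t}f_t$.
Let $(X,X')$ be an optimal $W_2$ coupling of $\mu_{t-1}$ and $\pi_t$.
Using \eqref{eq:lip} along the segment from $X$ to $X'$, then Lemma~\ref{lem:moments}, and then (F2) with Lemma~\ref{lem:contract}, we obtain
\begin{align*}
\rho_t\le\E[f_t(X)-f_t(X')]&\le C\delta\sqrt{h_t}\;\E\big[\{w(X)+w(X')\}\,|X-X'|\big]\\
&\le C\delta\sqrt{h_td}\;W_2(\mu_{t-1},\pi_t)\le C\delta\sqrt{h_tdA_t}\,.
\end{align*}
Since $h_t/\lambda_t=2Ke^B$, this is at most $\lambda_tA_t/2+C\delta^2Kd$.
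Summing over $t$ and using \eqref{eq:below} gives
\[
\sum_t\rho_t\le\frac12\sum_t\rho_t+CT\delta^2Kd .
\]
Hence $\sum_t\rho_t\le2CT\delta^2Kd$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:routine}]
Let $\Delta=\{\wh V_a(\theta)-\wh V_{\rm ref}\}/K$, where $\theta\sim\N(x,hI)$ and the estimate is fresh.
Given $\theta$ and $\wh V_{\rm ref}$, let $g$ and $\bar\Delta$ be the conditional means of $[\Delta]$ and $\Delta$.
The conditional acceptance probability is $\E\{(1-g)/2\}^J=e^{-1-g}\ge e^{-2}$.
By Wald's identity, the mean number of estimates is at most $1+2e^2<16$.

Given $\wh V_{\rm ref}$, the output has density proportional to $\phi_h(\theta-x)e^{-g}$, while $r_{a,h}(\theta|x)$ is proportional to $\phi_h(\theta-x)e^{-\bar\Delta}$.
For nonnegative integrable $u$ and $v$, the total variation distance between $u/\!\int\! u$ and $v/\!\int\! v$ is at most $\int|u-v|/\!\int\! u$.
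Here $\int u\ge e^{-1}$ and $|e^{-g}-e^{-\bar\Delta}|\le e^{1+|\bar\Delta|}|g-\bar\Delta|$.
Average over $\wh V_{\rm ref}$ and apply the Cauchy--Schwarz and Jensen inequalities.
The distance we have to bound is then at most
\begin{equation}\label{eq:tv}
e^2\,\big(\E e^{2|\Delta|}\big)^{1/2}\,\big\{\E(|\Delta|-1)_+^2\big\}^{1/2}.
\end{equation}

Apply (F4) to $f(z)=V_a(x+\sqrt h\,z)$, for which $|\nabla f(z)|^2\le C(w^2+|z|^2)$ with $w=w(x)$.
For a large enough $C$,
\[
\E\exp\frac{|V_a(\theta)-V_a(\theta_0)|}{Cw}\le2\,\E\exp\frac{w^2+|z|^2}{4w^2}\le2e^{3/4}<5,
\]
where we used $w^2\ge d$.
Now $K\Delta$ is the sum of $V_a(\theta)-V_a(\theta_0)$ and two errors of level $\sigma$.
By convexity, $\E\exp\{K|\Delta|/(Cw+2\sigma)\}\le5$, and so $\E e^{2\Lambda|\Delta|}\le5$.
Since $(|\Delta|-1)_+^2\le e^{2\Lambda(|\Delta|-1)}$, the quantity \eqref{eq:tv} is at most $5e^2e^{-\Lambda}\le37e^{-\Lambda}$.
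\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Averaging multiplies the number of calls by at most $1+9\sigma^2/d$, so it suffices to treat the case $\sigma\le\sqrt d$.
We choose $C_2$ and $C_3$ first and $C_1\ge4\kappa$ last.
Since $\log(1+\delta)\ge\delta/2$ and $\Lambda\ge\log(4\kappa d/\eps)\ge1$, we have $T\le4T_1\Lambda$.
By \eqref{eq:params},
\begin{equation}\label{eq:count}
KT\le Cd^2\Lambda^5/\eps^2,
\end{equation}
where $C$ does not depend on $C_1$.
This gives the stated number of estimates.
It remains to bound four sources of failure, each by $1/20$.

\emph{The ideal weight.}
Let $W=\wh Z/Z_T$ for the ideal algorithm.
By Propositions \ref{prop:valid} and \ref{prop:work},
\[
\E[W-1-\log W]=-\E\log W\le4C\Lambda Kd/T_1\le4C\eps^2/C_3 .
\]
The function $e^u-1-u$ is nonnegative, and is at least $\eps^2/48$ when $|u|\ge\eps/4$.
By Markov's inequality, $\Prob(|\log W|>\eps/4)\le1/20$ if $C_3$ is large enough.

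\emph{Noise in the weights.}
Using estimates in $\ell_1,\dots,\ell_{T_1}$ adds to $\log\wh Z$ a sum of $KT_1$ martingale differences, each of variance at most $4\sigma^2\delta^2/K^2$.
The total variance is at most $4d\delta/K\le4\eps^2/C_3$.
So the sum exceeds $\eps/4$ in absolute value with probability at most $64/C_3\le1/20$.

\emph{Inexact replicas.}
By Lemma~\ref{lem:moments}, the ideal chain has $w(x_t)\le C\sqrt{d\Lambda}$ for all $t<T$, except with probability $Te^{-\Lambda}$.
At such points the condition of Lemma~\ref{lem:routine} holds if $C_2$ is large enough.
Couple the $2KT$ outputs of Algorithm 2 maximally with the exact draws, one at a time.
They all agree except with probability $(T+74KT)e^{-\Lambda}$.
By \eqref{eq:count} and $e^{-\Lambda/2}=\eps^2/(C_1d)^2$, this is at most $C\Lambda^5e^{-\Lambda/2}/C_1^2$, which is below $1/20$ for large enough $C_1$.

\emph{The budget.}
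By Lemma~\ref{lem:routine}, a run that is not cut off uses at most $33KT$ estimates on average.
So it is abandoned with probability at most $1/20$.

Outside these four events, $|\log\wh Z-\log Z_T|\le\eps/2$.
Proposition~\ref{prop:valid} then gives $|\log\wh Z-\log Z|\le\eps$, with probability at least $4/5$.
\end{proof}

The lower bound rests on the following lemma, which limits what adaptive linear measurements can reveal about the scale of a Gaussian vector.

\begin{lemma}\label{lem:info}
Let $\omega\sim\N(0,vI_n)$.
An algorithm that does not know $v$ makes a bounded number of observations $\langle u_q,\omega\rangle+\sigma_qg_q$, choosing $u_q$ and $\sigma_q$ adaptively.
Suppose that on every run $v|u_q|^2\le d$ and $\sum_q\min\{1,d/\sigma_q^2\}\le\mathcal I$.
Then every event $A$ determined by the algorithm's random numbers and observations satisfies
\[
\Big|v\,\frac{d}{dv}\Prob_v(A)\Big|\le\frac{\sqrt{\mathcal I}}2 .
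\]
\end{lemma}

\begin{proof}
Put $z=\omega/\sqrt v$, and let $\mathcal F$ be generated by the random numbers and observations.
Each choice depends only on the past, so the law of $z$ given $\mathcal F$ is Gaussian.
Its covariance $\Sigma$ is obtained from $I$ by the updates
\[
\Sigma\ \longmapsto\ \Sigma-\frac{v\,\Sigma u_qu_q^\top\Sigma}{\sigma_q^2+v\,u_q^\top\Sigma u_q},
\]
with no change when the denominator is zero.
Since $0\preceq\Sigma\preceq I$, we have $|\Sigma u_q|^2\le u_q^\top\Sigma u_q\le|u_q|^2$.
So each update lowers the trace by at most $\min\{1,d/\sigma_q^2\}$, and at the end $\tr(I-\Sigma)\le\mathcal I$.

Let $Y=\E[\,|z|^2-n\,|\,\mathcal F]$.
A Gaussian vector with covariance $\Sigma$ has a squared norm of variance at least $2\tr\Sigma^2$, whatever its mean.
By the law of total variance,
\[
\Var(Y)\le2n-2\,\E\,\tr\Sigma^2\le4\,\E\,\tr(I-\Sigma)\le4\mathcal I .
\]
The probability $\Prob(A|\omega)$ does not depend on $v$.
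Differentiating the density of $\omega$ therefore gives
\[
v\,\frac d{dv}\Prob_v(A)=\tfrac12\E\big[1_A(|z|^2-n)\big]=\tfrac12\Cov(1_A,Y).
\]
The result follows because $\Var(1_A)\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $k=\lceil\log_2(3200\,d^3/\eps^2)\rceil$.
For large $d_0$, the condition $\eps\ge e^{-d/4}$ gives $k\le d$.
Let $m=\lfloor d/k\rfloor\ge d/(2k)$, and let $\theta^{(1)},\dots,\theta^{(m)}$ be disjoint blocks of $k$ coordinates of $\theta$.

\emph{A random family of posteriors.}
Fix a smooth $\psi:\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
For a sign vector $e\in\{-1,1\}^k$ and $u\in\R^k$, let $\beta_e(u)=\prod_{i=1}^k\psi(ke_iu_i)$.
This function and its derivatives vanish outside the open orthant with signs $e$, and $\|\nabla^2\beta_e\|\le c_0k^3$.
Define
\[
V_\omega(\theta)=\frac34|\theta|^2+\sum_{j=1}^m\sum_{e}\omega_{j,e}\,\beta_e(\theta^{(j)}),
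\]
where the $m2^k\le4^k$ coefficients $\omega_{j,e}$ are independent $\N(0,v)$.

The Hessian of the double sum is block diagonal, and at most one $e$ contributes to each block.
Also $\nabla V_\omega(0)=0$.
So $V_\omega\in\mathcal V(2,0)$ whenever $\max|\omega_{j,e}|\le1/(2c_0k^3)$.
Let $v_0=c_1k^{-7}$, with $c_1\le1/2$ a small enough constant.
For $v\le2v_0$, this condition fails with probability at most
\[
2\cdot4^k\exp\{-k/(16c_0^2c_1)\}\le0.01 .
\]

\emph{The marginal likelihood determines $v$.}
Let $u\sim\N(0,\frac23I_k)$ and $\beta=\prod_i\psi(k|u_i|)$, and put $\chi(s)=\E e^{-s\beta}$.
By the symmetry between orthants,
\[
Z(\omega)=(4\pi/3)^{d/2}\prod_{j=1}^mY_j,\qquad Y_j=2^{-k}\sum_e\chi(\omega_{j,e}).
\]
Each $Y_j$ has mean $M(v)=\E e^{v\beta^2/2}\ge1$.
For $v\le1$ its variance is at most $2^{-k}e^{2v}\le8\cdot2^{-k}$.
By Chebyshev's inequality, $|Y_j/M(v)-1|\le\eps/(2m)$ for all $j$, except with probability $32m^32^{-k}/\eps^2\le0.01$.
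In that case
\[
|\log Z(\omega)-L(v)|\le\eps,\qquad\text{where}\quad L(v)=\tfrac d2\log(4\pi/3)+m\log M(v).
\]

Since $\Prob(|u_i|<1/k)\le1/k$, we have $\Prob(\beta=1)\ge(1-1/k)^k\ge1/4$.
Hence $(\log M)'(v)\ge e^{-v/2}/8\ge1/16$ for $v\le1$.
Put $v_1=v_0+80\eps/m$.
The inequality $v_1\le2v_0$ follows from $160\eps k^8\le c_1d$.
This holds for $d\ge d_0$, because $\eps\log^8(1/\eps)$ is bounded on $(0,1]$.
Therefore $L(v_1)-L(v_0)\ge5\eps$.

\emph{The algorithm distinguishes $v_0$ from $v_1$.}
Run the algorithm on $V_\omega$, and stop it if it is about to exceed either of its budgets.
This changes nothing when $V_\omega\in\mathcal V(2,0)$.
For $v\in\{v_0,v_1\}$, we have $|\log\wh Z-L(v)|\le2\eps$ with probability at least $2/3-0.02$.
So the event $A=\{\log\wh Z>L(v_0)+5\eps/2\}$ satisfies $\Prob_{v_1}(A)-\Prob_{v_0}(A)\ge0.29$.

After subtracting $\frac34|\theta_q|^2$, a call returns $\langle u_q,\omega\rangle+\sigma_qg_q$, where $u_q$ has the entries $\beta_e(\theta_q^{(j)})$.
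At most $m$ of these are nonzero, so $v|u_q|^2\le m\le d$ for $v\le1$.
Integrating the bound of Lemma~\ref{lem:info} from $v_0$ to $v_1$ gives
\[
0.29\le\frac{\sqrt{\mathcal I}}2\log\frac{v_1}{v_0}\le\frac{40\,\eps\sqrt{\mathcal I}}{mv_0}.
\]
Since $mv_0\ge c_1d/(2k^8)$ and $k$ is at most a constant multiple of $\log(2d/\eps)$, this proves the bound on $\mathcal I$.
If there are at most $Q$ calls, all with $\sigma_q=\sigma$, take $\mathcal I=Q\min\{1,d/\sigma^2\}$ and use $\max\{d,\sigma^2\}\ge(d+\sigma^2)/2$.
\end{proof}

\end{document}
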